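\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tor}{\operatorname{Tors}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\begin{document}
\title{A Godeaux double plane with torsion $\ZZ/2$, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
We give a short proof, with no machine computation, of the following result of Werner \cite{W1}.

\begin{theorem}
There is a minimal complex surface $S$ of general type with $p_g=q=0$, $K^2=1$ and $\Tor S\cong\ZZ/2$. It is the minimal model of a double plane whose branch curve is the union of a conic and an irreducible octic. The singularities of this curve are an ordinary quadruple point and five infinitely near triple points, each ordinary after one blowup. These six points are not on a conic.
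\end{theorem}

Branch curves of degree ten with such singularities were proposed by Campedelli \cite{Ca} and first realized by Oort and Peters \cite{OP}. A separate result of \cite{W1}, not revisited here, is that the Oort--Peters surface has torsion $\ZZ/4$. Werner's own octic has coefficients in $\ZZ[\sqrt{17},\sqrt{21+5\sqrt{17}},\sqrt{5+\sqrt{17}}]$ involving integers of up to sixteen digits. Its irreducibility, its singularities and the base points of $|3K|$ are checked with Maple and Macaulay. For further double planes see \cite{W2,CCM,CS}.

Barlow \cite{Ba} had earlier obtained torsion $\ZZ/2$ by taking a quotient by a finite group. Coughlan \cite{Co} and Dias and Rito \cite{DR} construct such surfaces through the canonical ring of the \'etale double cover, and \cite{DR} describes the whole moduli space with the help of Magma.

We keep Werner's idea of splitting the branch curve into a conic and an octic, but work in a different plane model. There the octic has integer coefficients of absolute value at most $5$. One identity maps it onto an elliptic curve, and this shows both that it is irreducible and that it has no unwanted singularities. Torsion $\ZZ/4$ is excluded because a certain line meets the octic in two distinct points. Sections 2--4 construct $S$ and compute its torsion. Section 5 serves only to put the branch curve in Campedelli's form.

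The nef divisor of Section 2 and the use of a ruling in Section 5 follow Calabri, Ciliberto and Mendes Lopes \cite{CCM}. The argument of Section 4 uses the curves in $|K+\tau|$, for $\tau$ a torsion class, as in \cite{M,R}. It is related to the quadric cone criterion of \cite{CD}, which Werner applies to the Oort--Peters surface.

A {\em numerical Godeaux surface} is a minimal surface of general type with $p_g=q=0$ and $K^2=1$. Besides standard surface theory \cite{BPV}, we use one fact about these surfaces, also used in \cite{W1}: {\em their torsion group is cyclic of order at most five} (Miyaoka \cite{M}, Reid \cite{R}). Here $\Tor$ is the torsion subgroup of the Picard group, and $\equiv$ denotes linear equivalence.

\section{The double plane construction}
Let $Q\subset\PP^2$ be a smooth conic and $p$ a point off $Q$. Take four lines through $p$ meeting $Q$ in eight distinct points $a_1,\dots,a_8$. Let $p_1$ be a point on none of these five curves, and $T$ a line through $p_1$ missing $p$ and the $a_j$. Let $Y$ be the blowup of the plane at $p$, the $a_j$, $p_1$, and the point $p_1'$ infinitely near to $p_1$ in the direction of $T$. Suppose that $C$ is an irreducible octic such that
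\begin{itemize}
\item[(a)] $C$ has multiplicity $4$ at $p$, $2$ at each $a_j$, and $3$ at $p_1$ and $p_1'$;
\item[(b)] the proper transform of $C$ on $Y$ is smooth;
\item[(c)] $C$ meets $T$ in two distinct points other than $p_1$.
\end{itemize}
Such a configuration is written down in Section 3.

We use the same letter for a plane curve and its proper transform on $Y$. Let $H$ be the pullback of a line, $E$ and $A_j$ the exceptional curves over $p$ and $a_j$, and $A=\sum A_j$. Over $p_1$ lie a $(-2)$-curve $N_1$ and a $(-1)$-curve $G$, with $N_1\cdot G=1$. The four lines become disjoint $(-2)$-curves $N_2,\dots,N_5$; put $N=N_2+\dots+N_5$. If $\ell$ is the line joining $p$ and $p_1$, then
\[
\begin{aligned}
Q&\equiv 2H-A, & C&\equiv 8H-4E-2A-3N_1-6G,\\
N&\equiv 4H-4E-A, & K_Y&\equiv -3H+E+A+N_1+2G,\\
T&\equiv H-N_1-2G, & \ell&\equiv H-E-N_1-G.
\end{aligned}
\]
Any two of $Q,C,N_1,N$ have intersection number zero. Hence
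\[
B=Q+C+N_1+N\equiv 2L,\qquad L=7H-4E-2A-N_1-3G,
\]
is a smooth curve. Let $\pi:X\to Y$ be the double cover branched along $B$. For a union $\Gamma$ of components of $B$, write $\pi^*\Gamma=2\Gamma'$. The $N_i'$ are five disjoint $(-1)$-curves; let $\epsilon:X\to S$ contract them.

\begin{prop}
$S$ is a numerical Godeaux surface.
\end{prop}

\begin{proof}
We have $K_X\equiv\pi^*(K_Y+L)$, where
\[
K_Y+L\equiv 4H-3E-A-G\equiv N+E-G.
\]
A member of $|K_Y+L|$ would give a quartic with a triple point at $p$ that passes through the $a_j$ and $p_1$. By B\'ezout's theorem this quartic would be the union of the four lines, which misses $p_1$. So $p_g=h^0(K_Y+L)+h^0(K_Y)=0$. Also $\chi(\mathcal O_X)=2+\frac12L\cdot(K_Y+L)=1$, so $q=0$.

Put $M=Q+N_1+2\ell$. Then $M\equiv 2(K_Y+L)-N_1-N$, that is,
\begin{equation}\label{bican}
\epsilon^*(2K_S)\equiv\pi^*M.
\end{equation}
Since $M\cdot Q=M\cdot N_1=0$ and $M\cdot\ell=1$, the divisor $M$ is nef and $M^2=2$. Therefore $K_S$ is nef and $K_S^2=1$.
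\end{proof}

\section{The branch curve}
Use coordinates $[x:y:z]$, with $z=1$ in the affine plane. Take $p=[1:0:0]$, $p_1=[0:1:0]$ and $T=\{x=0\}$, and set
\[
\begin{aligned}
g&=x^2+(2-y)x+y^2-3y+3,\\
f&=2-y-y^2(y^2-3y+3)=(1-y)(y^3-2y^2+y+2),\\
F&=f^2+(xy+y^2+y-1)\,fg+(y^3-y^2-y)\,g^2.
\end{aligned}
\]
Let $Q$ be the conic $g=0$, let the four lines be $f=0$, and let $C$ be the curve $F=0$.

The cubic factor of $f$ is irreducible over $\mathbb Q$. So is the discriminant $-3y^2+8y-8$ of $g$ with respect to $x$, and so is $g(0,y)$. Hence $Q$ is smooth, and the four lines meet it transversally in eight points $a_j$, none of them on $T$. Also $p\notin Q$, and $p_1$ lies neither on $Q$ nor on the four lines.

\begin{claim}
$C$ is an octic satisfying {\rm(c)}. Its multiplicity is $4$ at $p$, $3$ at $p_1$ and $p_1'$, and at least $2$ at each $a_j$.
\end{claim}

\begin{proof}
The last assertion holds because $F\in(f,g)^2$. Expanding in $x$ gives
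\begin{equation}\label{F}
\begin{aligned}
F={}&(y^3-y^2-y)\,x^4-(y^5-y^4-3y^3+3y^2+2y)\,x^3\\
&-(3y^4-5y^3+3y+2)\,x^2-2(y^3-y^2-y+2)\,x\\
&-(y^2-2y+2).
\end{aligned}
\end{equation}
The total degree is $8$ and the degree in $x$ is $4$, so $p$ is a quadruple point. Each monomial $x^iy^j$ in \eqref{F} has $j\le i+2$. Thus in the chart $y=1$, with weights $2$ for $x$ and $1$ for $z$, the equation of $C$ is
\begin{equation}\label{lead}
x^3+3x^2z^2+2xz^4+z^6+(\text{terms of weight}>6)=0.
\end{equation}
So $p_1$ and $p_1'$ are triple points. Finally, $C$ meets $T$ at the points $(0,1\pm\sqrt{-1})$.
\end{proof}

\begin{claim}
$C$ is irreducible, and its geometric genus is at least one.
\end{claim}

\begin{proof}
Put
\[
u=f/g,\qquad w=u+y^2,\qquad v=ux+(1-y)w.
\]
The definition of $F$ can be rewritten as
\begin{equation}\label{one}
F/g^2=w(w-1)+y(v-1).
\end{equation}
We also have
\begin{equation}\label{two}
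v^2-w(w-1)(w-2)+(w+y^2-2y)\bigl(w(w-1)+y(v-1)\bigr)=0.
\end{equation}
To check this, regard $u,x,y$ as independent variables. The left side is then quadratic in $x$, with coefficients
\[
u^2,\qquad (2-y)u^2,\qquad (w-y^2)\bigl((y^2-3y+3)w+y-2\bigr).
\]
So it equals $u(ug-f)$, which vanishes for $u=f/g$.

Let $\Gamma$ be a component of $C$. It is not $Q$, since $g$ does not divide $f^2$. The function $y$ is not constant on $\Gamma$, since the first and last coefficients in \eqref{F} are coprime. By \eqref{one} and \eqref{two}, on $\Gamma$ we have
\[
v^2=w(w-1)(w-2),\qquad y(1-v)=w(w-1).
\]
These equations exclude $v=1$, so $y=w(w-1)/(1-v)$. Hence $(w,v)$ is a nonconstant map from $\Gamma$ to the elliptic curve $v^2=w(w-1)(w-2)$, and $\Gamma$ has geometric genus at least one.

On the elliptic curve, the function $w(w-1)/(1-v)$ has double zeros at $(0,0)$ and $(1,0)$. So $y$ has degree at least four on $\Gamma$. Thus every irreducible factor of $F$ has degree at least four in $x$, and $F$ is irreducible.
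\end{proof}

By Claim 1, the proper transform of $C$ on $Y$ has arithmetic genus at most
\[
21-6-3-3-8=1.
\]
By Claim 2, equality holds and this curve is smooth. In particular the multiplicity at each $a_j$ is exactly two. So (a), (b) and (c) are all satisfied.

\section{The torsion group of $S$}
We identify $\Tor S$ with $\Tor X$ by $\epsilon^*$. Put
\[
\kappa=\epsilon^*K_S\equiv N'-N_1'+\pi^*(E-G),\qquad
\delta=Q'+N_1'+\pi^*\ell.
\]
By \eqref{bican}, the class $\eta=\delta-\kappa$ satisfies $2\eta\equiv0$. It is nonzero, because $\delta$ is effective and $p_g=0$.

\begin{lemma}
The system $|2\kappa+\eta|$ is the pencil spanned by
\[
D_1=Q'+N'+\pi^*T\qquad\text{and}\qquad D_2=C'+N_1'+\pi^*G.
\]
\end{lemma}

\begin{proof}
Since $E-G+\ell\equiv T$, we have $2\kappa+\eta=\kappa+\delta\equiv D_1$. The ramification divisor $Q'+C'+N_1'+N'$ is equivalent to $\pi^*L$, and $L\equiv Q+N+T-G$. This gives $D_1\equiv D_2$. The class $K_S+\eta$ is nef and big, so $2K_S+\eta$ has no higher cohomology by Ramanujam's vanishing theorem \cite{Ra}. Riemann--Roch then gives $h^0(2K_S+\eta)=2$.
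\end{proof}

\begin{prop}
$\Tor S\cong\ZZ/2$.
\end{prop}

\begin{proof}
The torsion group is cyclic of order at most five and contains $\eta$. It therefore suffices to show that there is no class $\tau$ with $2\tau\equiv\eta$.

Suppose there is one. Then $\chi(K_S+\tau)=1$ and $h^2(K_S+\tau)=h^0(-\tau)=0$, so there is an effective divisor $\Delta\equiv\kappa+\tau$ on $X$. The divisor $2\Delta$ belongs to the pencil of Lemma 1. It is not $D_2$, in which $C'$ has multiplicity one. Since $D_2$ contains $C'$, all the other members of the pencil cut the same divisor on $C'$. Hence
\[
2\Delta|_{C'}=D_1|_{C'}=(\pi^*T)|_{C'}.
\]
But $\pi$ maps $C'$ isomorphically onto $C$, and $T\cdot C=2$. By (c), the right side is the sum of two distinct points, a contradiction.
\end{proof}

This proves the first sentence of the theorem.

\section{Campedelli's curve of degree ten}
We obtain the remaining assertions by contracting $Y$ to the plane in another way. This requires two transversality checks.

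\begin{claim}
On $Y$, the curve $C$ is transversal to $G$ and to each $A_j$.
\end{claim}

\begin{proof}
For $G$ this follows from \eqref{lead}, since $\lambda^3+3\lambda^2+2\lambda+1$ has distinct roots.

At $a_j$ the functions $f,g$ are local coordinates. The tangent cone of $C$ has discriminant $h^2-4(y^3-y^2-y)$, where $h=xy+y^2+y-1$. The coordinates of $a_j$ are algebraic integers, and we reduce them modulo a prime above $2$. There $f=y(y+1)^3$, so $y$ is $0$ or $1$. If $y=0$, then $h=1$. If $y=1$, then $h=x+1$, which is nonzero because $g=x^2+x+1=0$. So the discriminant is nonzero.
\end{proof}

\begin{claim}
There is a smooth conic $Z$ through $p$ and through one $a_j$ on each of the four lines, such that $p_1\notin Z$ and $Z$ is transversal to $C$ on $Y$.
\end{claim}

\begin{proof}
Reduce modulo a prime above $13$. The roots of $f$ remain distinct, because its cubic factor has discriminant $-116$ and value $2$ at $y=1$. Also $f(-2)\neq0$. The smooth conic
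\[
Z_0:\quad (y+2)x=2y^2+y+6
\]
in characteristic $13$ contains $p$ but not $p_1$. Substitution shows that on $Z_0$
\[
(y+2)^2g=-3f,\qquad u=4(y+2)^2,\qquad F/g^2=2y^4+y^2+6.
\]
The first equation shows that $Z_0$ contains the reductions of four of the $a_j$, one on each line. Let $Z$ be a conic through these four points and $p$. Its reduction shares five points with $Z_0$, so it equals $Z_0$. Hence $Z$ is smooth, misses $p_1$, and has an equation $a(y)x=b(y)$ reducing to the one above.

On $Z$, the function $a^2g$ is a quartic in $y$ vanishing at the roots of $f$. So it equals $cf$, for a constant $c$ reducing to $-3$. Then $u=a^2/c$ and $ux=ab/c$, so $F/g^2$ is a quartic in $y$ reducing to $2y^4+y^2+6$. It therefore has four distinct zeros on $Z$. The divisor of $F/g^2$ on $Y$ is $C+2G-2Q-4\ell-N_1$, and $Z$ misses $G$, so these four points lie on $C$. As $Z\cdot C=16-4-8=4$, the intersection is transversal.
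\end{proof}

The lines through $p$ define a ruling of $Y$ with five reducible fibres. Each is a chain consisting of one $N_i$ between two $(-1)$-curves. The curve $Z$ is a section with $Z^2=-1$, disjoint from $Q$ and from the $N_i$. In the fibre containing $N_i$, let $G_i$ be the $(-1)$-curve that misses $Z$. Thus $G_1=G$, and the other $G_i$ are among the $A_j$.

Contracting the $G_i$ and then the $N_i$ gives the ruled surface $\mathbb F_1$, and contracting $Z$ then gives $\PP^2$. A line of this new plane pulls back to $H-E+Z$, so $Q$ and $C$ map to irreducible curves of degrees $2$ and $8$. Their union $D$ is the image of $B$, and $X$ is birational to the double plane branched along $D$.

The smooth curve $Q+C$ meets $Z$ transversally in four points, so $Z$ maps to an ordinary quadruple point of $D$. It meets each $G_i$ transversally in three points and misses $N_i$. So $G_i\cup N_i$ maps to an infinitely near triple point of $D$, which is ordinary after one blowup. There are no other singularities, since the contraction is an isomorphism elsewhere. Finally, a conic through these six points would give a member of
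\[
\Bigl|\,2(H-E+Z)-Z-\sum G_i\,\Bigr|=|K_Y+L|,
\]
and this system is empty. The theorem is proved.

\begin{thebibliography}{CCM}
\bibitem[Ba]{Ba} R. Barlow, {\em Some new surfaces with $p_g=0$}, Duke Math. J. 51 (1984), 889--904.
\bibitem[BPV]{BPV} W. Barth, C. Peters and A. Van de Ven, {\em Compact complex surfaces}, Springer, 1984.
\bibitem[CCM]{CCM} A. Calabri, C. Ciliberto and M. Mendes Lopes, {\em Numerical Godeaux surfaces with an involution}, Trans. Amer. Math. Soc. 359 (2007), 1605--1632.
\bibitem[CS]{CS} A. Calabri and E. Stagnaro, {\em Surfaces of general type with vanishing geometric genus from double planes}, Le Matematiche 72 (2017), no.~2, 37--68.
\bibitem[Ca]{Ca} L. Campedelli, {\em Sopra alcuni piani doppi notevoli con curva di diramazione del decimo ordine}, Atti Accad. Naz. Lincei 15 (1932), 536--542.
\bibitem[CD]{CD} F. Catanese and O. Debarre, {\em Surfaces with $K^2=2$, $p_g=1$, $q=0$}, J. reine angew. Math. 395 (1989), 1--55.
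\bibitem[Co]{Co} S. Coughlan, {\em Extending hyperelliptic K3 surfaces, and Godeaux surfaces with torsion $\ZZ/2$}, arXiv:0909.5548.
\bibitem[DR]{DR} E. Dias and C. Rito, {\em $\ZZ/2$-Godeaux surfaces}, arXiv:2009.12645.
\bibitem[M]{M} Y. Miyaoka, {\em Tricanonical maps of numerical Godeaux surfaces}, Invent. Math. 34 (1976), 99--111.
\bibitem[OP]{OP} F. Oort and C. Peters, {\em A Campedelli surface with torsion group $\ZZ/2$}, Indag. Math. 43 (1981), 399--407.
\bibitem[Ra]{Ra} C. P. Ramanujam, {\em Remarks on the Kodaira vanishing theorem}, J. Indian Math. Soc. 36 (1972), 41--51.
\bibitem[R]{R} M. Reid, {\em Surfaces with $p_g=0$, $K^2=1$}, J. Fac. Sci. Univ. Tokyo 25 (1978), 75--92.
\bibitem[W1]{W1} C. Werner, {\em A surface of general type with $p_g=q=0$, $K^2=1$}, arXiv:alg-geom/9408007.
\bibitem[W2]{W2} C. Werner, {\em A four-dimensional deformation of a numerical Godeaux surface}, Trans. Amer. Math. Soc. 349 (1997), 1515--1525.
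\end{thebibliography}
\end{document}
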